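\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Db}{\mathbf D^{\mathrm b}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rT}{\mathrm T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
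\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\title{Stable exceptional collections on varieties with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety on which a torus acts with finitely many fixed points. We show that $\Db(X)$ acquires a full exceptional collection after gluing an explicit number of exceptional objects to it, and that large finite approximations of the Borel construction of $X$ have full exceptional collections. Both facts follow from a Bia\l ynicki-Birula decomposition for derived categories, valid for arbitrary fixed loci. We also show that two disjoint birational modifications can be exchanged between the components of a semiorthogonal decomposition. Whether $X$ itself always has a full exceptional collection is left open.
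\end{abstract}

\maketitle

\section{Introduction}

Full exceptional collections on rational homogeneous varieties were for a long time built one family at a time, the spinor 15-fold \cite{BFS} being a recent instance. Samokhin and van der Kallen \cite{SvdK} have since constructed them on every $\mathrm G/\mathrm P$. They also exist on smooth projective toric varieties \cite{Kaw}. These two classes share a torus action with finitely many fixed points, hence a paving by affine spaces.

A conjecture of Lunts \cite[Conjecture 1.2]{EL} predicts that such a paving is enough to produce a full exceptional collection. It is closely related to Dubrovin's conjecture \cite{Dub}, which ties these collections to semisimple quantum cohomology. The converse implication in Lunts's conjecture was disproved in \cite{LZZ}, where the existence statement is recorded as open.

In this paper we prove a stable form of the existence statement for varieties with a torus action. We work over $\bC$. Call a smooth and proper category $\cA$ \emph{stably exceptional} if there is a smooth and proper category
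\[
\cT=\langle \cA,E_1,\dots,E_m\rangle,\qquad E_1,\dots,E_m \text{ exceptional},
\]
which has a full exceptional collection. We use the same words for a variety $X$ when $\cA=\Db(X)$.

Let $\rT=\bC^*$ act on a smooth projective variety $X$, with fixed components $Z_1,\dots,Z_r$. Let $c_i$ be the weight of $\rT$ on $\omega_X^\vee|_{Z_i}$. For $N\ge1$, let $\rT$ act on $\bC^N$ by scalar multiplication and set
\[
X_N=\bigl(X\times(\bC^N\setminus 0)\bigr)/\rT .
\]
This is a bundle over $\bP^{N-1}$ with fibre $X$, and $X_1=X$.

\begin{maintheorem}\label{A}
For every $N\geq 1$ there is a smooth and proper category $\cW_N$ with two semiorthogonal decompositions, whose components are respectively:
\begin{enumerate}[label=\roman*)]
\item $N+c_i$ copies of $\Db(Z_i)$, for each $i$ with $N+c_i>0$;
\item one copy of $\Db(X_N)$, and $-(N+c_i)$ copies of $\Db(Z_i)$ for each $i$ with $N+c_i<0$.
\end{enumerate}
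If $X$ is Fano, then $\cW_N$ is the derived category of a smooth projective Deligne--Mumford stack birational to $X_N$.

In particular, if the fixed points are isolated, then $X$ is stably exceptional, with $m=\sum_i\max(0,-1-c_i)$, and $X_N$ has a full exceptional collection for all $N\ge\max_i(-c_i)$.
\end{maintheorem}

A general one-parameter subgroup of a torus has the same fixed points as the torus. So the theorem applies to every smooth projective variety with finitely many torus-fixed points, and in particular to those on which a connected affine group has finitely many orbits.

Our second result carries stable exceptionality to varieties that need not have any symmetry.

\begin{maintheorem}\label{B}
Let $A_0,A_1,B_0,B_1$ be varieties containing a common dense open subset $U$. Assume that the four gluings $X_{ij}=A_i\cup_U B_j$ are smooth and projective. Then there is a smooth and proper category $\cG$ with semiorthogonal decompositions
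\[
\cG=\langle \Db(X_{00}),\Db(X_{11})\rangle=\langle \Db(X_{10}),\Db(X_{01})\rangle .
\]
If three of the four varieties are stably exceptional, so is the fourth.
\end{maintheorem}

These results fall short of Lunts's conjecture: we do not know how to remove the extra exceptional objects. Section \ref{sec:limits} explains why no formal argument removes them.

Two weaker properties were known. By \cite{BLL}, a variety with an affine paving has the same class as a finite set in the Grothendieck ring of smooth and proper categories. That identity comes from weak factorization, and permits adding the derived categories of arbitrary centres to both sides. Efimov's finiteness theorem \cite{Ef} embeds the derived category of such a variety in a category with a full exceptional collection. It does not control the complement, and it applies to phantoms as well. In Theorem \ref{A} the complement is an exceptional collection.

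The proof of Theorem \ref{A} rests on the window theorem of Halpern-Leistner \cite{HL}, see also \cite{BFK}. Enlarged windows were used for a single wall-crossing in \cite{HLS}. Here one window absorbs all the walls at once, whatever the directions of the corresponding flips. Theorem \ref{B} combines the local nature of semiorthogonal decompositions, studied in \cite{BOR}, with the $3$-periodicity of mutations for the quiver $\mathrm A_2$.

The paper is organised as follows. Section \ref{sec:stable} contains formal properties of stable exceptionality. We prove Theorem \ref{A} in Section \ref{sec:window} and Theorem \ref{B} in Section \ref{sec:exchange}. Section \ref{sec:limits} discusses the role of the extra components.

\section{Stably exceptional categories}\label{sec:stable}

Categories are pretriangulated dg categories. We write $\Hom$ for the complex of morphisms, and all functors and fibre products are derived. In $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$.

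We use two standard facts, for which we refer to \cite{Orl}. First, the components of a smooth and proper category are smooth, proper and admissible, so they can be reordered by mutations. Second, a category with finitely many smooth and proper components, and with finite-dimensional total $\Ext$ groups between them, is smooth and proper.

Write $\cA\preceq\cT$ if $\cT$ is smooth and proper and $\cT=\langle\cA,\cE\rangle$, with $\cE$ generated by an exceptional collection. This relation is transitive.

\begin{lemma}\label{amalgam}
Let $\cT=\langle\cA,\cB\rangle$ be smooth and proper, and let $\cB\preceq\cB^+$. Then there is a category $\cT^+=\langle\cA,\cB^+\rangle$ with $\cT\preceq\cT^+$.
\end{lemma}

\begin{proof}
Write $\cB^+=\langle\cB,\cE\rangle$. Let $\Phi\colon\cE\to\cB$ be the restriction of the right adjoint of $\cB\subset\cB^+$. Then $\cB^+$ is the gluing of $\cB$ and $\cE$ along the bimodule $\Hom_\cB(-,\Phi(-))$. Let $\cT^+=\langle \cA,\cB,\cE\rangle$ be the gluing of $\cT$ and $\cE$ along $\Hom_\cT(-,\Phi(-))$. Its last two components generate a copy of $\cB^+$.
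\end{proof}

\begin{proposition}\label{twothree}
Let $\cT=\langle\cA,\cB\rangle$ be smooth and proper. If two of the categories $\cA$, $\cB$, $\cT$ are stably exceptional, so is the third.
\end{proposition}

\begin{proof}
We first check that, if $\cC\preceq\cC'$, then $\cC$ is stably exceptional if and only if $\cC'$ is. One implication is transitivity. For the other, let $\cC\preceq\cC^+$, where $\cC^+$ has a full exceptional collection. After a mutation we have $\cC'=\langle\cE,\cC\rangle$, with $\cE$ generated by an exceptional collection. Lemma \ref{amalgam} gives $\cC'\preceq\langle\cE,\cC^+\rangle$, and the latter category has a full exceptional collection.

Now, after a mutation, we may assume that $\cB$ is stably exceptional. Choose $\cB\preceq\cB^+$ with a full exceptional collection, and take $\cT^+$ as in Lemma \ref{amalgam}. Then $\cA\preceq\cT^+$ and $\cT\preceq\cT^+$. By the first step, $\cA$ is stably exceptional if and only if $\cT$ is.
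\end{proof}

For instance, by Orlov's blow-up formula, stable exceptionality is preserved by blowing up and by blowing down, when the centre is smooth and stably exceptional.

\section{One window and two stratifications}\label{sec:window}

\subsection{Wide windows}

Let $V$ be a smooth quasi-projective $\rT$-variety and $Z$ a component of its fixed locus. The \emph{weights along $Z$} of an object $F\in\Db_\rT(V)$ are the weights of the cohomology sheaves of $F|_Z$. The attracting set of $Z$ is
\[
S=\{v\in V\mid \lim_{t\to0}t\cdot v\in Z\},
\]
with limit map $\pi\colon S\to Z$. The weights of its conormal bundle along $Z$ are positive. We denote their sum by $\eta$.

We use the following case of \cite[Theorem 2.10 and Amplification 2.11]{HL}.

\begin{theorem}[Halpern-Leistner]\label{HLthm}
Assume that $\iota\colon S\to V$ is a closed embedding. For $v\in\bZ$, let $\cS_v$ be the image under $\iota_*\pi^*$ of the objects of $\Db_\rT(Z)$ of weight $v$. Let $\cR_w\subset \Db_\rT(V)$ consist of the objects whose weights along $Z$ lie in $[w,w+\eta)$. Then $\cS_v\simeq\Db(Z)$, restriction gives $\cR_w\simeq\Db_\rT(V\setminus S)$, and
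\[
\Db_\rT(V)=\langle\dots,\cS_{w-2},\cS_{w-1},\cR_w,\cS_w,\cS_{w+1},\dots\rangle ,
\]
where each object has finitely many non-zero components.
\end{theorem}

\begin{lemma}\label{wide}
In this situation, let $\ell\ge\eta$. The objects whose weights along $Z$ lie in $[w,w+\ell)$ form the subcategory
\[
\langle\cR_w,\cS_w,\dots,\cS_{w+\ell-\eta-1}\rangle .
\]
\end{lemma}

\begin{proof}
Let $E\neq0$ be an object of weight $v$ on $Z$. The restriction of $\iota_*\pi^*E$ to $Z$ has a filtration with factors $E\otimes\wedge^jN^\vee_{S/V}|_Z[j]$. Hence its weights lie in $[v,v+\eta]$, and both endpoints occur. This shows that the displayed subcategory satisfies the weight condition.

Conversely, let $F$ satisfy the weight condition, and decompose it by Theorem \ref{HLthm}. Suppose that it has a non-zero component in some $\cS_v$ with $v<w$, and take $v$ minimal. No other component has the weight $v$, so $F$ has this weight, a contradiction. Suppose that it has a non-zero component in some $\cS_v$ with $v\ge w+\ell-\eta$, and take $v$ maximal. No other component has the weight $v+\eta\geq w+\ell$, which is again a contradiction.
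\end{proof}

Now let $Z_1,\dots,Z_r$ be the fixed components of $V$. For each $i$, let $S_i$ be the attracting set of $Z_i$ either for the given action or for the inverse action, and let $\eta_i$ be the corresponding integer. We call this choice a \emph{stratification} if the $S_i$ are disjoint and can be ordered so that each is closed in the complement of the previous ones. Set $V^\circ=V\setminus\bigcup S_i$.

For integers $\ell_1,\dots,\ell_r$ define
\[
\cW(\ell)=\{F\in\Db_\rT(V)\mid \text{the weights of $F$ along $Z_i$ lie in $[0,\ell_i)$, for all $i$}\}.
\]
This category does not depend on a stratification.

\begin{proposition}\label{window}
For any stratification with $\eta_i\le\ell_i$ for all $i$, the category $\cW(\ell)$ has a semiorthogonal decomposition into $\Db_\rT(V^\circ)$ and $\ell_i-\eta_i$ copies of $\Db(Z_i)$, for $i=1,\dots,r$.
\end{proposition}

\begin{proof}
Number the strata so that $S_i$ is closed in $V_i=V\setminus(S_1\cup\dots\cup S_{i-1})$. Let $\cW^{(i)}\subset\Db_\rT(V_i)$ be defined by the weight conditions along $Z_i,\dots,Z_r$. Thus $\cW^{(1)}=\cW(\ell)$ and $\cW^{(r+1)}=\Db_\rT(V^\circ)$.

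Apply Lemma \ref{wide} to $S_i\subset V_i$. We take $w=0$ if $S_i$ is defined by the given action, and $w=1-\ell_i$ if it is defined by the inverse action. The objects of the categories $\cS_v$ are supported on $S_i$, so they restrict to zero on $Z_j$ for $j>i$. The conditions along these $Z_j$ therefore only concern the component in $\cR_w\simeq\Db_\rT(V_{i+1})$, where they cut out $\cW^{(i+1)}$. So $\cW^{(i)}$ decomposes into $\cW^{(i+1)}$ and $\ell_i-\eta_i$ copies of $\Db(Z_i)$. We conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $a_i$ be the sum of the positive weights of $N_{Z_i/X}$ and $-b_i$ the sum of the negative ones, so that $c_i=a_i-b_i$. Let $X_i^+$ and $X_i^-$ be the attracting sets of $Z_i$ in $X$ for the action and for its inverse. Since $X$ is projective, each of these two families is a stratification covering $X$, see \cite{BB}.

We take $V=X\times\bC^N$, whose fixed components are the $Z_i\times 0$, and set
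\[
\ell_i=\max(b_i,\,a_i+N),\qquad \cW_N=\cW(\ell).
\]

First use the strata $X_i^+\times\bC^N$. They cover $V$, and
\[
\eta_i=b_i,\qquad \ell_i-\eta_i=\max(0,N+c_i).
\]
Proposition \ref{window} gives decomposition i).

Next use the attracting sets for the inverse action, which are the $X_i^-\times0$. Now $V^\circ=X\times(\bC^N\setminus0)$, on which $\rT$ acts freely with quotient $X_N$. Moreover
\[
\eta_i=a_i+N,\qquad \ell_i-\eta_i=\max(0,-N-c_i).
\]
This gives decomposition ii).

For $F,G\in\Db_\rT(V)$, the space $\Ext^\bullet_V(F,G)$ is a finitely generated graded module over $\bC[y_1,\dots,y_N]$. Its invariant part is thus finite-dimensional. By i), the category $\cW_N$ is smooth and proper.

Assume now that $X$ is Fano. Linearise the action on $V$ by $\omega_X^\vee$, twisted by the fractional character for which the weight along $Z_i$ becomes $c_i+N+\frac12$. None of these weights is zero. By the Hilbert--Mumford criterion, semistable points are stable, and the unstable locus has the stratification
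\[
S_i=X_i^+\times\bC^N \quad\text{if } N+c_i<0,\qquad\qquad S_i=X_i^-\times0\quad\text{if } N+c_i\ge0 .
\]
In both cases $\eta_i=\ell_i$. Hence $\cW_N\simeq\Db(\cY)$, where $\cY=[V^{\mathrm{ss}}/\rT]$. This is a smooth Deligne--Mumford stack. Its coarse space is projective, because $V$ is projective over $\bC^N$ and has only constant invariant functions. The open attracting set in $X$ has $c_i\geq0$, so all the removed strata are nowhere dense. Therefore $\cY$ is birational to $X_N$.

Finally, if the $Z_i$ are points, then i) is a full exceptional collection. For $N=1$, decomposition ii) shows that $X$ is stably exceptional, with the stated value of $m$. For $N\ge\max_i(-c_i)$ it reads $\cW_N\simeq\Db(X_N)$. \qed

\medskip

Applying Proposition \ref{twothree} to the two decompositions of $\cW_1$, we obtain a statement which can be iterated.

\begin{corollary}
If all the fixed components of $X$ are stably exceptional, then so is $X$.
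\end{corollary}

\section{Exchanging birational modifications}\label{sec:exchange}

We prove Theorem \ref{B} by gluing two categories along $U$. Over $U$ they both become the category of arrows in $\Db(U)$, where three successive mutations return to the initial decomposition. Performing these mutations on one side only swaps the two components on that side.

\subsection{The local categories}

Let $\Gamma\subset A_0\times A_1$ be the closure of the diagonal of $U$. Its closure in $X_{00}\times X_{10}$ meets both $B_0\times X_{10}$ and $X_{00}\times B_0$ exactly in the diagonal of $B_0$. It follows that $\Gamma$ is proper over $A_0$ and over $A_1$, and that its part over $U$, for either projection, is the diagonal.

So the kernel $\cO_\Gamma$ defines a functor $\alpha\colon\Db(A_0)\to\Db(A_1)$ which restricts to the identity over $U$. In the same way we get $\beta\colon\Db(B_0)\to\Db(B_1)$.

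By Grothendieck duality, $\beta$ has a right adjoint $\beta^!$, and $\beta^!$ has a right adjoint $\gamma$. Both are given by perfect kernels with the same support as the kernel of $\beta$. By base change, these functors and adjunctions are compatible with restriction to $U$, where they become the identity.

Let $\cG_A$ be the category of triples $(E,F,\varphi\colon\alpha E\to F)$, with $E\in\Db(A_0)$ and $F\in\Db(A_1)$. We omit $\varphi$ from the notation. Morphisms are given by
\begin{equation}\label{hom}
\Hom\bigl((E,F),(E',F')\bigr)=\Hom(E,E')\times_{\Hom(\alpha E,F')}\Hom(F,F').
\end{equation}
Define $\cG_B$ using $\beta$, and $\cG_U$ using the identity of $\Db(U)$. Set
\[
\cG=\cG_A\times_{\cG_U}\cG_B .
\]

Suppose that the three categories have two-term semiorthogonal decompositions, and that the restriction functors preserve both components. Then the fibre products of the components form a semiorthogonal decomposition of $\cG$. Indeed, morphisms in $\cG$ are computed by fibre products, and the decomposition triangles glue because they are functorial. We shall also use Zariski descent:
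\begin{equation}\label{descent}
\Db(X_{ij})\simeq\Db(A_i)\times_{\Db(U)}\Db(B_j).
\end{equation}

\subsection{Proof of Theorem \ref{B}}

In each of the three local categories, let $\cP$ consist of the objects $(E,0)$ and $\cQ$ of the objects $(0,F)$. We have decompositions $\langle\cP,\cQ\rangle$ compatible with restriction. By \eqref{descent} they give
\[
\cG=\langle\Db(X_{00}),\Db(X_{11})\rangle .
\]
The functors $\alpha$ and $\beta$ glue to a functor $\Psi\colon\Db(X_{00})\to\Db(X_{11})$, and $\Hom((E,0),(0,F))=\Hom(\Psi E,F)[-1]$. So $\cG$ is smooth and proper.

We now build the second decomposition.

\medskip\noindent\emph{The $A$-side.}
Let $\cI_A\simeq\Db(A_0)$ consist of the objects $(E,\alpha E)$ with $\varphi=\mathrm{id}$. By \eqref{hom}, we have $\Hom((E,\alpha E),(E',F'))=\Hom(E,E')$. The triangles $(E,\alpha E)\to(E,F)\to(0,\Cone\varphi)$ then give
\[
\cG_A=\langle\cQ_A,\cI_A\rangle,\qquad \cQ_A\simeq\Db(A_1).
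\]
Likewise $\cG_U=\langle\cQ_U,\cI_U\rangle$, where $\cI_U$ consists of the triples with $\varphi$ invertible.

\medskip\noindent\emph{The $B$-side.}
Let $j\colon\Db(B_1)\to\cG_B$ send $F$ to $(\beta^!F,F)$, with $\varphi$ the counit. By \eqref{hom} and adjunction,
\begin{align*}
\Hom\bigl((E',F'),jF\bigr)&=\Hom(F',F),\\
\Hom\bigl(jF,(E',F')\bigr)&=\Hom\bigl(F,\ \gamma E'\times_{\gamma\beta^!F'}F'\bigr).
\end{align*}
So $j$ is fully faithful, its image $\cJ_B$ is admissible, and ${}^\perp\cJ_B=\cP_B$. We consider the decomposition
\[
\cG_B=\langle\cJ_B^\perp,\cJ_B\rangle .
\]

Restriction sends $\cJ_B$ to $\cI_U$. Over $U$, the object $\gamma E'\times_{\gamma\beta^!F'}F'$ becomes $E'|_U$. Hence restriction sends $\cJ_B^\perp$ to $\cQ_U$.

To identify $\cJ_B^\perp$, consider the functor
\[
\kappa\colon\cG_B\to\Db(B_0),\qquad \kappa(E,F)=\Cone(E\to\beta^!F).
\]
It vanishes on $\cJ_B$ and is an equivalence on $\cP_B={}^\perp\cJ_B$. It therefore induces an equivalence $\cG_B/\cJ_B\simeq\Db(B_0)$, and so it is also an equivalence on $\cJ_B^\perp$. Over $U$, it sends $(0,F)\in\cQ_U$ to $F$.

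\medskip\noindent\emph{Gluing.}
We obtain
\[
\cG=\bigl\langle\ \cQ_A\times_{\cQ_U}\cJ_B^\perp,\ \ \cI_A\times_{\cI_U}\cJ_B\ \bigr\rangle .
\]
The equivalences $\cQ_A\simeq\Db(A_1)$ and $\cJ_B^\perp\simeq\Db(B_0)$ agree over $U$, as we have just seen. The equivalences $\cI_A\simeq\Db(A_0)$ and $\cJ_B\simeq\Db(B_1)$ take a triple to $E$ and to $F$ respectively, and these functors are isomorphic on $\cI_U$ through $\varphi$. By \eqref{descent}, the two components are $\Db(X_{10})$ and $\Db(X_{01})$.

The last assertion of the theorem follows from Proposition \ref{twothree}. \qed

\medskip

Thus a birational map between stably exceptional varieties can be transplanted to any other variety containing the same Zariski neighbourhood.

\begin{corollary}
Let $Y_0$, $Y_1$ be smooth projective varieties, each having a torus action with finitely many fixed points. Let $C_i\subsetneq Y_i$ be closed subsets, with an isomorphism $Y_0\setminus C_0\simeq Y_1\setminus C_1$ that need not be equivariant. Let $X$ be a smooth projective variety containing an open neighbourhood of $C_0$ in $Y_0$ as an open subset. Let $X'$ be obtained from $X$ by replacing $C_0$ with $C_1$, and assume that $X'$ is projective. Then $X$ is stably exceptional if and only if $X'$ is.
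\end{corollary}

\begin{proof}
Let $A_0$ be the given neighbourhood and set $U=A_0\setminus C_0$. Let $A_1\subset Y_1$ be the complement of the image of the complete set $Y_0\setminus A_0$. Take $B_0=X\setminus C_0$ and $B_1=Y_0\setminus C_0$. The four gluings are $X$, $X'$, $Y_0$ and $Y_1$. The last two are stably exceptional by Theorem \ref{A}, and Theorem \ref{B} applies.
\end{proof}

\section{The role of the extra components}\label{sec:limits}

For general fixed loci, $\Db(X)$ itself need not decompose into the categories $\Db(Z_i)$. Let $\rT$ act on $\bP^3$ with weights $(0,0,1,1)$. The fixed locus consists of two lines, with $c_i=\pm2$. Theorem \ref{A} gives a category made of three copies of $\Db(\bP^1)$, and also of $\Db(\bP^3)$ and one copy of $\Db(\bP^1)$. The extra copy cannot be cancelled. To see this we evaluate at a root of unity, an idea taken from \cite{Pol}.

\begin{proposition}
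There is no fully faithful exact functor $\Db(\bP^1)\to\Db(\bP^3)$.
\end{proposition}

\begin{proof}
Such a functor would give an exceptional pair $(E,F)$ with $\Ext^\bullet(E,F)=\bC^2$ in degree $0$. Exceptional objects on $\bP^3$ admit $\SL_4$-equivariant structures \cite[Lemma 2.2]{Pol}, and a two-dimensional representation of $\SL_4$ is trivial.

Let $g\in\SL_4$ have eigenvalues $\zeta,i\zeta,-\zeta,-i\zeta$, where $\zeta^4=-1$. It has four fixed points, and it acts by $-1$ on the fibre of $\omega_{\bP^3}$ at each of them. By the holomorphic Lefschetz formula, $g$ has the same supertrace on $\Ext^\bullet(F,E)=0$ and on
\[
\Ext^\bullet(F,E\otimes\omega_{\bP^3}[3])\simeq\Ext^\bullet(E,F)^\vee .
\]
The second supertrace is $2$, a contradiction.
\end{proof}

\begin{remark}
A stably exceptional category need not have a full exceptional collection. The Bondal--Kuznetsov quiver \cite{Kuz} has an exceptional object whose orthogonal is non-zero and contains no exceptional objects. Passing from Theorem \ref{A} to Lunts's conjecture for torus actions with isolated fixed points therefore requires further geometric input.
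\end{remark}

\end{document}
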